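\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FA}{\mathrm{A}}
\newcommand{\FS}{\mathrm{B}}
\newcommand{\FSr}{\mathrm{B}_r}
\newcommand{\FI}{\mathrm{I}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Csr}{\mathrm{C}^*_r}
\newcommand{\Ws}{\mathrm{W}^*}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Operator weak amenability for discrete groups]{Operator weak amenability of Fourier--Stieltjes algebras of discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
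We prove that the reduced Fourier--Stieltjes algebra $\FSr(G)$ of every infinite discrete group $G$ has a non-zero bounded point derivation. Hence $\FSr(G)$ is operator weakly amenable only if $G$ is finite. The same holds for $\FS(G)$ as soon as $G$ has an infinite amenable subgroup. We also show that a discrete group $G$ is amenable if and only if the products in $\FSr(G)$ span a dense subspace.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and context}
The measure algebra $\mathrm{M}(K)$ of an infinite compact group $K$ has a non-zero bounded point derivation, so it is not weakly amenable. This is due to G.\ Brown and W.\ Moran \cite{bm} for abelian $K$. The general case is part of the theorem of H.\ G.\ Dales, F.\ Ghahramani and A.\ Ya.\ Helemskii \cite{dgh} on non-discrete locally compact groups. Their main step is to show that products of continuous measures do not span a dense subspace of the continuous measures.

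The measure algebra has two duals, both defined by P.\ Eymard \cite{eymard}: the Fourier--Stieltjes algebra $\FS(G)$ and its reduced version $\FSr(G)$. They coincide exactly when $G$ is amenable. Both contain the Fourier algebra $\FA(G)$, which is operator weakly amenable for every $G$ \cite{spronk02,samei}. It was conjectured in \cite{rs1,spronk02} that $\FS(G)$ has this property only for compact $G$. V.\ Runde and N.\ Spronk \cite{rs2} refuted the conjecture by means of $p$-adic motion groups. Those groups are not discrete. Thus the dual of the theorem on $\mathrm{M}(K)$, which concerns infinite discrete groups, remained open.

The known approach to this problem is restriction to subgroups. If a discrete group $G$ has an infinite abelian subgroup $H$, then $\FS(G)$ and $\FSr(G)$ map onto $\FS(H)\cong\mathrm{M}(\widehat H)$, and \cite{bm} applies. Restriction is also the main tool in M.\ Ghandehari's work on Rajchman algebras \cite{ghandehari}, and it enters Spronk's proof that $\FS(G)$ is not operator amenable for non-compact connected $G$ \cite{spronk18}. It gives nothing for groups whose abelian subgroups are all finite. Among these are the free Burnside groups of large odd exponent \cite{adian} and the Tarski monsters \cite{olshanskii}.

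We prove the dual theorem for $\FSr(G)$ with no restriction on the group: \emph{if $G$ is an infinite discrete group, then $\FSr(G)$ has a non-zero bounded point derivation} (Theorem \ref{thm:main}). For non-amenable $G$ we show that the products in $\FSr(G)$ do not even span a dense subspace (Theorem \ref{thm:nonamen}). This characterizes amenability, and it contrasts with the fact that the products in $\FA(G)$ always do.

The proofs do not use independent sets, on which \cite{dgh} relies. A category argument in Section \ref{sec:baire} turns density of products into a norm inequality. In Section \ref{sec:nonamen} we contradict this inequality for non-amenable groups, using states at the top of the spectrum of a random walk. In Section \ref{sec:amen} we reduce the amenable case to finitely generated simple groups, and contradict the inequality with a harmonic cocycle. We know of no infinite amenable group without an infinite abelian subgroup, nor of a proof that there is none. Section \ref{sec:amen} makes our theorem independent of that question.

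For the full algebra $\FS(G)$ our result is not complete. It covers every group with an infinite amenable subgroup, and leaves open the infinite groups whose amenable subgroups are all finite.

\subsection{Definitions and notation}
From now on all groups are discrete and all representations are unitary. We use the following facts from \cite{eymard}. The algebra $\FS(G)$ consists of the coefficients $g\mapsto\ip{\pi(g)\xi}{\eta}$ of representations of $G$. It is the dual of $\Cs(G)$ and the predual of $\Ws(G)=\Cs(G)^{**}$. On bounded sets its weak$^*$ topology is that of pointwise convergence. The ideal $\FA(G)$ consists of the coefficients of the regular representation $\lambda$. Its unit ball is weak$^*$ dense in that of the ideal $\FSr(G)=\Csr(G)^*$. If $H$ is a subgroup, restriction maps $\FS(G)$ onto $\FS(H)$ and $\FSr(G)$ onto $\FSr(H)$.

We identify states of $\Cs(G)$ with positive definite functions $u$ satisfying $u(e)=1$. We call such a state \emph{non-negative} if $u(g)\geq0$ for all $g\in G$. For $c,c'\in\Ws(G)$ and $u\in\FS(G)$ we put $(cuc')(x)=u(c'xc)$. When $c,c'\in G$, this is a two-sided translate of $u$. We write $\FI(G)$ for the closed subspace of coefficients of representations without non-zero invariant vectors. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$.

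We shall use Kesten's criterion \cite{kesten}: $G$ is amenable if and only if $\|\lambda(\mu)\|=1$ for all finitely supported symmetric probability measures $\mu$.

For a subspace $I$ of a commutative Banach algebra $\mathcal A$, let $I^n$ be the linear span of the products of $n$ elements of $I$. A \emph{point derivation} on $\mathcal A$ is a bounded functional $d$ such that
\[
 d(uv)=\chi(u)d(v)+d(u)\chi(v)\qquad(u,v\in\mathcal A),
\]
where $\chi$ is a character or zero. The point derivations for $\chi=0$ are the functionals vanishing on $\mathcal A^2$. They correspond to point derivations of the unitization at its character at infinity.

A commutative completely contractive Banach algebra is \emph{operator weakly amenable} if every completely bounded derivation into a completely bounded symmetric bimodule is zero. Bounded functionals are completely bounded. Hence a non-zero point derivation rules out operator weak amenability, and with it weak amenability. We need nothing else about operator spaces.

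\section{From dense products to bounded products}\label{sec:baire}

Let $Q$ be a non-zero quotient of $\Cs(G)$. Then $Q^*=z\FS(G)$ for a central projection $z\in\Ws(G)$. Let $U$ be the unit ball of $Q^*$.

\begin{lemma}\label{lem:baire}
Let $\cS\subset\FS(G)$ be weak$^*$ compact and absolutely convex, and suppose that each two-sided translate of $\cS$ lies in a multiple of $\cS$. Suppose also that the norm closure of the span of $\cS$ contains a non-empty open subset of the pure state space of $Q$. Then $Q$ has a non-zero closed ideal $J$ with the following property: for all $c,c'\in J$ and $\varepsilon>0$ there is $k$ such that
\[
 cUc'\subset k\,z\cS+\varepsilon U.
\]
\end{lemma}

\begin{proof}
We use two theorems of Choquet on a compact convex set \cite[\S\S25, 27]{choquet}. Its extreme points form a Baire space, and each extreme point has a neighbourhood base consisting of open slices.

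Let $\mathcal C_k$ be the set of elements of $\FS(G)$ within distance $1/8$ of $k\cS$. These sets are weak$^*$ closed and absolutely convex, and they cover the given open set. So there are $k_0$ and a non-empty slice $\{u:u(h)>0\}$ of the state space of $Q$ whose pure states all lie in $\mathcal C_{k_0}$. Here $h\in Q$ is self-adjoint, and we may assume that the largest point of its spectrum is $1$.

For $0<\theta<1$ let $e_\theta\in Q^{**}$ be the spectral projection of $h$ for $[\theta,1]$, and put $U_\theta=e_\theta Ue_\theta$. The states in $U_\theta$ are those vanishing on $(\theta-h)_+$. They form a closed face contained in the slice, so they lie in $\mathcal C_{k_0}$ by the Krein--Milman theorem. Every element of $U_\theta$ is a combination of four such states, with coefficients whose moduli sum to at most $2$. Multiplying by $z$, we obtain
\begin{equation}\label{eq:local}
 U_\theta\subset 2k_0\,z\cS+\tfrac14U .
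\end{equation}

For a bounded set $\mathcal B\subset Q^*$, let $\delta(\mathcal B)$ be the infimum of all $\varepsilon>0$ such that $\mathcal B\subset k\,z\cS+\varepsilon U$ for some $k$. This function is monotone, subadditive and positively homogeneous. Approximating $c,c'\in Q$ by elements of $\mathbb C[G]$, we see that $\delta(c(z\cS)c')=0$. Hence
\begin{equation}\label{eq:module}
 \delta(c\mathcal Bc')\leq\|c\|\,\|c'\|\,\delta(\mathcal B).
\end{equation}

Let $0<\theta<\theta'<1$. Choose a continuous function of $h$, say $f$, with $e_{\theta'}\leq f\leq e_\theta$. Then $fUf\subset U_\theta$, and \eqref{eq:local} gives
\[
 U_{\theta'}=fU_{\theta'}f\subset 2k_0\,f(z\cS)f+\tfrac14U_\theta .
\]
Thus $\delta(U_{\theta'})\leq\delta(U_\theta)/4$. We have $\delta(U_\theta)\leq1$ for all $\theta$, and we can insert arbitrarily many numbers between $0$ and $\theta'$. Therefore $\delta(U_{\theta'})=0$ for all $\theta'\in(0,1)$.

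In particular $\delta(fUf)=0$ for $f$ as above, and $f\neq0$. By \eqref{eq:module}, $\delta(cUc')=0$ whenever $c$ and $c'$ are finite sums of elements of $QfQ$. By continuity, the same is true for $c,c'$ in the closed ideal generated by $f$.
\end{proof}

\section{Non-amenable groups}\label{sec:nonamen}

We begin with two inequalities. The first underlies the theorem of H.\ Araki and S.\ Yamagami \cite{ay} on moduli of Hilbert--Schmidt operators.

\begin{lemma}\label{lem:hs}
\emph{(i)} For Hilbert--Schmidt operators $S$ and $T$,
\[
 2\,|\tr(ST^*)|\leq\tr(|S||T|)+\tr(|S^*||T^*|).
\]
\emph{(ii)} Let $\|T_i\|_2=1$ for $1\leq i\leq N$. Suppose that $\tr(|T_i||T_j|)$ and $\tr(|T_i^*||T_j^*|)$ are at most $N^{-2}$ whenever $i\neq j$. Then $\|T_1+\dots+T_N\|\leq2$.
\end{lemma}

\begin{proof}
(i) Write $S=|S^*|^{1/2}V|S|^{1/2}$ and $T=|T^*|^{1/2}W|T|^{1/2}$ with partial isometries $V$ and $W$. Then
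\[
 |\tr(ST^*)|\leq\bigl\||T^*|^{1/2}|S^*|^{1/2}\bigr\|_2\,\bigl\||S|^{1/2}|T|^{1/2}\bigr\|_2 .
\]
The squares of the two factors are $\tr(|S^*||T^*|)$ and $\tr(|S||T|)$.

(ii) The norm of $\sum_i|T_i|$ equals that of the operator matrix $(|T_i|^{1/2}|T_j|^{1/2})_{i,j}$. Its diagonal entries have norm at most $1$, and the others have norm at most $1/N$. So $\|\sum_i|T_i|\|\leq2$, and likewise $\|\sum_i|T_i^*|\|\leq2$. Now apply the Cauchy--Schwarz inequality to
\[
 |\ip{T_i\xi}{\eta}|\leq\ip{|T_i|\xi}{\xi}^{1/2}\ip{|T_i^*|\eta}{\eta}^{1/2}.\qedhere
\]
\end{proof}

The next proposition provides an element that is large on a non-negative state but small on all products. Its proof uses the observation that a non-negative state detects the reduced norm of positive measures; compare \cite[\S2]{shalom}.

\begin{proposition}\label{prop:spread}
Let $G$ be non-amenable, let $Q$ be a quotient of $\Csr(G)$ that has a non-negative state, and let $N\in\mathbb N$. Then there are a positive $x\in\Csr(G)$ and a non-negative state $\omega$ of $Q$ such that:
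\begin{enumerate}
\item[(a)] $\|x\|\leq2N$;
\item[(b)] $\|x^{1/2}(vw)x^{1/2}\|\leq4$ for all $v,w$ in the unit ball of $\FA(G)$;
\item[(c)] $\omega(cxc)\geq N\omega(c)^2$ for all self-adjoint $c\in Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Kesten's criterion and passage to a convolution power, there is a finitely supported symmetric probability measure $\nu$ with $\|\lambda(\nu)\|^2<N^{-4}$. Let $E$ be the support of $\nu*\nu$.

The function $y\mapsto\|\lambda(y)\|$ is convex on the finite-dimensional space of real symmetric functions on $E$. So it is differentiable at some strictly positive $y$. Put $\rho=\|\lambda(y)\|$. This number lies in the spectrum of $\lambda(y)$, because $|\ip{\lambda(y)\xi}{\xi}|\leq\ip{\lambda(y)|\xi|}{|\xi|}$. Any state $u$ of $\Csr(G)$ with $u(y)=\rho$ defines a subgradient of our convex function at $y$. Hence all such states have the same real part on $E$.

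One of these states is a non-negative state of $Q$. To see this, let $u$ be any non-negative state of $Q$ and put $y'=\rho\delta_e+y$. Then $\lambda(y')$ is a positive operator of norm $2\rho$, and $u(y'^n)\geq y'^n(e)$. Since the canonical trace is faithful on $\Csr(G)$, it follows that $u(y'^n)^{1/n}\to2\rho$. The moment sequence $u(y'^n)$ is log-convex, so the ratios of consecutive terms also tend to $2\rho$. Any cluster point $u_0$ of the states $u(y'^n\,\cdot\,y'^n)/u(y'^{2n})$ is therefore a non-negative state of $Q$ with $u_0(y)=\rho$.

Choose $g_1,\dots,g_N$ independently with law $\nu$. The expectation of $\sum_{i\neq j}u_0(g_i^{-1}g_j)$ is at most $N^2u_0(\nu*\nu)<N^{-2}$. So we can fix $g_1,\dots,g_N$ in the support of $\nu$ with $u_0(g_i^{-1}g_j)<N^{-2}$ for $i\neq j$. By compactness there is $\varepsilon>0$ such that every state $u$ of $\Csr(G)$ satisfies
\begin{equation}\label{eq:near}
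 u(y)\geq\rho-2\varepsilon\quad\Longrightarrow\quad\re u(g_i^{-1}g_j)<N^{-2}\quad(i\neq j).
\end{equation}
Let $f\colon\mathbb R\to[0,1]$ be continuous, with $f(\rho)=1$ and $f=0$ on $(-\infty,\rho-\varepsilon]$. In $\Csr(G)$ put
\[
 h=f(y),\qquad a=g_1+\dots+g_N,\qquad x=ah^2a^*.
\]

(a) A unit vector in the range of $\lambda(h)$ defines a state $u$ with $u(y)\geq\rho-\varepsilon$. By \eqref{eq:near}, $\|x\|=\|ha^*ah\|\leq N+1\leq2N$.

(b) Let $G$ act on the Hilbert--Schmidt operators on $\ell^2(G)$ by $g\cdot T=\lambda(g)T\lambda(g)^*$. This representation is a multiple of $\lambda$, so it extends to $\Csr(G)$. Let $T$ be a unit vector in the range of $h$. By Lemma \ref{lem:hs}(i),
\[
 2(\rho-\varepsilon)\leq2\sum_gy(g)\,|\ip{g\cdot T}{T}|\leq\ip{y\cdot|T|}{|T|}+\ip{y\cdot|T^*|}{|T^*|}.
\]
Neither term on the right exceeds $\rho$, so each is at least $\rho-2\varepsilon$. Thus \eqref{eq:near} applies to the states defined by $|T|$ and by $|T^*|$. Lemma \ref{lem:hs}(ii), with $T_i=g_i\cdot T$, shows that $a\cdot T$ has operator norm at most $2$.

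If $R$ has rank one and $\|R\|_2\leq1$, it follows that
\[
 \|x^{1/2}\cdot R\|_2=\|ha^*\cdot R\|_2=\sup_{\|T\|_2\leq1}|\ip{R}{ah\cdot T}|\leq2 .
\]
A product $vw$ as in (b) has the form $g\mapsto\ip{g\cdot R}{R'}$ for two such operators $R$ and $R'$. This proves (b).

(c) Let $\zeta$ be the cyclic vector in the GNS representation of $u_0$. Then $y\zeta=\rho\zeta$, so $h\zeta=\zeta$. Since $u_0$ is non-negative, $\|a\zeta\|^2\geq N$, and $\zeta'=a\zeta/\|a\zeta\|$ defines a non-negative state $\omega$ of $Q$. Finally,
\[
 \omega(cxc)=\|ha^*c\zeta'\|^2\geq|\ip{ha^*c\zeta'}{\zeta}|^2=\|a\zeta\|^2\,\omega(c)^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:nonamen}
A discrete group $G$ is amenable if and only if $\FSr(G)^2$ is dense in $\FSr(G)$.
\end{theorem}

\begin{proof}
If $G$ is amenable, then $\FSr(G)$ is unital. Suppose now that $G$ is not amenable and that $\FSr(G)^2$ is dense.

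The non-negative states of $\Csr(G)$ form a weak$^*$ compact set, which contains $\delta_e$. By Zorn's lemma, there is a closed ideal that is maximal among those annihilated by some non-negative state. Let $Q$ be the corresponding quotient, with $z$ and $U$ as in Section \ref{sec:baire}.

Let $\cS$ be the weak$^*$ closed absolutely convex hull of the products $vw$, for $v,w$ in the unit ball of $\FA(G)$. It is translation invariant, and its span contains $\FSr(G)^2$. So Lemma \ref{lem:baire} applies and gives a non-zero ideal $J$ of $Q$. By maximality, no non-negative state of $Q$ vanishes on $J$. By compactness, there is a positive $c\in J$ with $u(c)\geq1$ for all non-negative states $u$ of $Q$. Fix $k$ such that
\[
 cUc\subset k\,z\cS+\tfrac14U .
\]

Given $N$, take $x$ and $\omega$ from Proposition \ref{prop:spread}. The estimate (b) extends to all $\varphi\in\cS$, by convexity and weak$^*$ lower semicontinuity of the norm. Since $z$ is central,
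\[
 |(z\varphi)(x)|=|(x^{1/2}\varphi x^{1/2})(z)|\leq4\qquad(\varphi\in\cS).
\]
With (a) and (c) we obtain $N\leq(c\omega c)(x)\leq4k+N/2$. This is false for $N>8k$.
\end{proof}

\begin{remark}
V.\ Losert \cite{losert} showed that $\FA(G)=\FA(G)^2$ only if $G$ is amenable. For discrete groups, Proposition \ref{prop:spread} gives more. If $G$ is not amenable, then $\|x\|\geq N$ by (c), while $|(vw)(x)|\leq4$ by (b). By the open mapping theorem, the multiplication map from the Banach space projective tensor square of $\FA(G)$ to $\FA(G)$ is not onto.
\end{remark}

\section{Amenable groups}\label{sec:amen}

\subsection{Weak limits of group elements}
Say that $G$ has \emph{property \textup{(PI)}} if, for every representation $\pi$ of $G$, the weak operator closure of $\pi(G)$ consists of partial isometries. This property passes to quotients. The following observation goes back to M.\ E.\ Walter \cite{walter}.

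\begin{lemma}\label{lem:walter}
If $\FS(G)$ has no non-zero point derivation, then every subgroup of $G$ has property \textup{(PI)}.
\end{lemma}

\begin{proof}
The hypothesis passes to subgroups by restriction, so we only consider $G$. If (PI) fails, the weak$^*$ closure of $G$ in $\Ws(G)$ contains an element $t$ such that $a=t^*t$ is not a projection. Let $\Gamma$ be the normal $*$-homomorphism on $\Ws(G)$ with $\Gamma(g)=g\otimes g$; it is adjoint to multiplication in $\FS(G)$. Since $t$ is multiplicative on $\FS(G)$, we have $\Gamma(t)=t\otimes t$. Hence $\Gamma(a^\theta)=a^\theta\otimes a^\theta$ for $\theta>0$. Differentiation at $\theta=1$ shows that $a\log a$ is a point derivation at the character $a$. It is not zero, because the spectrum of $a$ meets $(0,1)$.
\end{proof}

Let $G^\circ$ be the intersection of the kernels of all finite-dimensional representations of $G$. The proof of the next lemma is a Riesz product construction.

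\begin{lemma}\label{lem:riesz}
Let $G$ be countable and amenable, with property \textup{(PI)}. Then $\pi(G)$ is discrete in the strong operator topology for every representation $\pi$. In particular, $G^\circ$ has finite index, and all its finite-dimensional representations are trivial.
\end{lemma}

\begin{proof}
Suppose that $\pi(G)$ is not discrete. We replace $G$ by $\pi(G)$, and let $\mathcal P$ be the set of states that are continuous for the strong operator topology. For each $s\neq e$ there is $w\in\mathcal P$ with $w(s)\neq1$. Then $(1+w)/2\in\mathcal P$ has modulus less than $1$ at $s$. Taking products of powers, we see that $\delta_e$ is a pointwise limit of elements of $\mathcal P$. Now $\mathcal P$ is stable under $w\mapsto awa^*/w(a^*a)$ for $a\in\mathbb C[G]$. So its closure contains $\varphi_E(g)=|gE\cap E|/|E|$ for every finite non-empty $E\subset G$.

Let $F_k$ be finite sets increasing to $G$. We choose $t_k\in G$ and $w_k\in\mathcal P$ inductively. Put $F_k'=F_k\cup\{t_1,\dots,t_{k-1}\}$, and take a F\o lner set $E$ with $|1-\varphi_E|<2^{-k}$ on $F_k'$. Every neighbourhood of $e$ is infinite, so there is $t_k\notin EE^{-1}$ with
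\[
 \sum_{j<k}|1-w_j(t_k)|<2^{-k}.
\]
Approximating $(1+\varphi_E)/2$, we find $w_k\in\mathcal P$ with
\[
 |1-w_k|<2^{-k}\ \text{ on }F_k',\qquad|w_k(t_k)-\tfrac12|<2^{-k}.
\]

Since $\sum_k|1-w_k(g)|<\infty$ for all $g$, we can form the infinite tensor product $\sigma$ of the GNS representations of the $w_k$, relative to their cyclic vectors $\xi_k$. Put $\xi=\bigotimes_k\xi_k$. We have $\sum_{j\neq k}|1-w_j(t_k)|\to0$ and $w_k(t_k)\to1/2$. Testing against elementary tensors shows that $\sigma(t_k)\xi$ and $\sigma(t_k)^*\xi$ both converge weakly to $\xi/2$. A weak cluster point $T$ of the $\sigma(t_k)$ therefore satisfies $T^*T\xi=\xi/4$, contrary to (PI).

Apply this to the direct sum of all finite-dimensional representations. Its image is a discrete subgroup of a compact group, so it is finite. Thus $G^\circ$ has finite index. A finite-dimensional representation of $G^\circ$ induces to a finite-dimensional representation of $G$, and hence it is trivial.
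\end{proof}

\begin{proposition}\label{prop:faithful}
Let $G$ be a countably infinite, simple, amenable group with property \textup{(PI)}. If a representation $\pi$ is not a multiple of the trivial one, then it is faithful on $\Cs(G)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:riesz}, all finite-dimensional representations of $G$ are trivial. We first show that $1$ and $\delta_e$ are the only extreme tracial states.

Let $\varphi$ be another one, and choose $s\neq e$ with $\varphi(s)\neq0$. The set where $|\varphi|=1$ is a normal subgroup. It is not $G$, since $\varphi$ would then be a non-trivial one-dimensional representation. So $0<|\varphi(s)|<1$. The GNS representation $\sigma$ of $\varphi$ generates a finite factor $M$. The action of $G$ by conjugation on $\mathrm L^2(M)\ominus\mathbb C1$ has no non-zero invariant vectors, and therefore no finite-dimensional subrepresentations. It is thus weakly mixing, and tends weakly to $0$ along some net $(g_i)$. Then $\sigma(g_isg_i^{-1})\to\varphi(s)1$ weakly, contrary to (PI).

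Now let $Y$ be the set of states of $\Cs(G)$ that vanish on $\ker\pi$. If $\delta_e\in Y$, then $\pi$ weakly contains $\lambda$, which is faithful by amenability. Suppose that $\delta_e\notin Y$. The tracial states in $Y$ form a closed face of the set of all tracial states, so the only possible one is $1$. Let $m$ be a right invariant mean on $G$. For each unit vector $\xi$, the function
\[
 s\mapsto\int\ip{\pi(gsg^{-1})\xi}{\xi}\,dm(g)
\]
is a tracial state in $Y$, so it equals $1$. Fix $s\neq e$. Then $\|\pi(gsg^{-1})\xi-\xi\|^2$ has mean zero for every $\xi$. Hence the identity is a strong limit of operators $\pi(gsg^{-1})$. None of them is the identity, as $G$ is simple. This contradicts Lemma \ref{lem:riesz}.
\end{proof}

\subsection{Finitely generated simple groups}
In this subsection $G$ is an infinite torsion group with a finite symmetric generating set $S\not\ni e$. In $\Cs(G)$ we put
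\[
 \mu=\frac12\Bigl(e+\frac1{|S|}\sum_{s\in S}s\Bigr),\qquad b=(1-\mu)^{1/2},\qquad p_s=1-\frac1{|\langle s\rangle|}\sum_{g\in\langle s\rangle}g\quad(s\in S).
\]
The $p_s$ are non-zero projections in $\mathbb C[G]$, and $0\leq b\leq1$. In any representation,
\[
 \|b\xi\|^2=\frac12\sum_g\mu(g)\|g\xi-\xi\|^2 .
\]
So the kernel of $b$ is the space of invariant vectors. Also $(g-1)^*(g-1)\leq C_gb^2$ for each $g\in G$, and $b^2\leq C\sum_sp_s$. The factorization lemma of Douglas \cite{douglas} now gives
\begin{equation}\label{eq:douglas}
 g-1\in\Ws(G)\,b\cap b\,\Ws(G),\qquad b\in\sum_{s\in S}p_s\Ws(G).
\end{equation}

The next lemma rests on the familiar fact that harmonic cocycles are orthogonal to coboundaries; see \cite{guichardet,ozawa}.

\begin{lemma}\label{lem:harmonic}
For $k\in\mathbb N$, let $\pi_k$ be a representation of $G$, and let $X_k$ be a positive operator on its Hilbert space. Suppose that, with $\pi_k$ omitted from the notation,
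\[
 \sup_k\|X_kb\|_2<\infty,\qquad\inf_k\|bX_kb\|>0,\qquad
 \lim_k\Bigl\|\Bigl(X_k-\sum_g\mu(g)\,gX_kg^{-1}\Bigr)b\Bigr\|=0.
\]
Then, for some $s\in S$, there is a representation of $G$ in which $p_s$ has finite non-zero rank.
\end{lemma}

\begin{proof}
Let $G$ act on the ultraproduct $\mathcal H$ of the Hilbert spaces along a free ultrafilter. A bounded sequence of operators $Y_k$ defines an operator $[Y_k]$ on $\mathcal H$. It is Hilbert--Schmidt if $\sup_k\|Y_k\|_2<\infty$. Let $P$ be the projection onto the closure of $b\mathcal H$. This is the orthogonal complement of the invariant vectors, so $P$ commutes with $G$.

The operator $Z=[bX_k]$ is Hilbert--Schmidt. Since $Zb=bZ^*$, we have $ZP=PZP$. By \eqref{eq:douglas}, for each $g$ there is a bounded operator $V_g$ on $\mathcal H$ with
\[
 g-1=V_gb,\qquad L(g):=[(g-1)X_k]=V_gZ .
\]
Define a Hilbert--Schmidt operator by
\[
 \beta(g)=P\,[gX_kg^{-1}-X_k]\,P=P\bigl(L(g)g^{-1}+L(g)^*\bigr)P .
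\]
This is a cocycle for the action of $G$ by conjugation. The third hypothesis gives $\sum_g\mu(g)\beta(g)=0$.

We claim that $\beta$ is a limit of coboundaries. For $\varepsilon>0$ put $f_\varepsilon=b(b+\varepsilon)^{-1}$ and
\[
 B_\varepsilon=[f_\varepsilon X_kf_\varepsilon]=(b+\varepsilon)^{-1}Zf_\varepsilon .
\]
This operator is self-adjoint and Hilbert--Schmidt, and $B_\varepsilon=PB_\varepsilon P$. As $\varepsilon\to0$, we have $f_\varepsilon\to P$ strongly. Hence, in Hilbert--Schmidt norm,
\[
 (g-1)B_\varepsilon=V_gf_\varepsilon Zf_\varepsilon\longrightarrow V_gPZP=L(g)P .
\]
It follows that $gB_\varepsilon g^{-1}-B_\varepsilon\to\beta(g)$, as claimed.

The cocycle identity gives $g^{-1}\beta(g)g=-\beta(g^{-1})$, and $\mu$ is symmetric. Therefore
\[
 \sum_g\mu(g)\ip{\beta(g)}{gB_\varepsilon g^{-1}-B_\varepsilon}=-2\Bigl\langle\sum_g\mu(g)\beta(g),B_\varepsilon\Bigr\rangle=0 .
\]
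Letting $\varepsilon\to0$, we find that $\beta$ vanishes on $S$, and hence on $G$. In other words,
\begin{equation}\label{eq:commute}
 P\,[cX_k-X_kc]\,P=0\qquad(c\in\mathbb C[G]).
\end{equation}

By \eqref{eq:douglas} and the first two hypotheses, the positive operators $W_s=[p_sX_kp_s]$ are Hilbert--Schmidt, and one of them is non-zero. Since $p_s\leq P$, equation \eqref{eq:commute} shows that $W_s$ commutes with $p_s\mathbb C[G]p_s$. Let $\mathcal E$ be an eigenspace of $W_s$ for a non-zero eigenvalue. It is finite-dimensional, lies in $p_s\mathcal H$, and is invariant under $p_s\mathbb C[G]p_s$. In the subrepresentation generated by $\mathcal E$, the range of $p_s$ is $\mathcal E$.
\end{proof}

\begin{proposition}\label{prop:simple}
Let $G$ be an infinite, finitely generated, simple, amenable torsion group with property \textup{(PI)}. Then $\FI(G)^2$ is not dense in $\FI(G)$.
\end{proposition}

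\begin{proof}
Suppose that it is dense. Let $\cK$ be the set of all functions
\[
 g\mapsto\ip{\pi(g)\pi(b)\xi}{\pi(t)\pi(b)\eta},
\]
where $\pi$ is a representation, $t\in G$, and $\|\xi\|,\|\eta\|\leq1$. The span of $\cK$ is dense in $\FI(G)$. The set $\cK$ is invariant under left translations. By \eqref{eq:douglas}, $hb\in b\Ws(G)$ for $h\in G$, so each right translate of $\cK$ lies in a multiple of $\cK$. Let $\cS$ be the weak$^*$ closed absolutely convex hull of $\{vw:v,w\in\cK\}$. It has the same two invariance properties.

\emph{Step 1: $\cK\subset C\cS$ for some $C$.}
The pure states other than $1$ form an open set, and they lie in $\FI(G)$. So Lemma \ref{lem:baire} applies with $Q=\Cs(G)$ and $z=1$, and gives a non-zero ideal $J$. By Proposition \ref{prop:faithful}, $J$ contains the kernel of the trivial representation. In particular it contains every $p_s$. Thus $p_sUp_t\subset k\cS+\frac12U$ for all $s,t\in S$ and some $k$. We multiply by $p_s$ and $p_t$ once more. As they belong to $\mathbb C[G]$, there is $k'$ with
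\[
 p_sUp_t\subset k'\cS+\tfrac12p_sUp_t .
\]
Iteration gives $p_sUp_t\subset2k'\cS$. The claim follows from the second part of \eqref{eq:douglas} and the left invariance of $\cS$.

\emph{Step 2: a Hilbert--Schmidt estimate.}
Put
\[
 \alpha_n=\sup_{v\in\cK}\sum_g\mu^n(g)|v(g)|^2 ,
\]
where $\mu^n$ is the $n$th convolution power. By Step 1 and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:l1}
 \sum_g\mu^n(g)|u(g)|\leq C\alpha_n\qquad(u\in\cK).
\end{equation}
Call a vector \emph{admissible} if it has the form $\pi(t)\pi(b)\eta$ with $\|\eta\|\leq1$. For an admissible vector $\zeta$, define a positive operator by
\[
 D_n(\zeta)\xi=\sum_g\mu^n(g)\ip{\xi}{g^{-1}\zeta}\,g^{-1}\zeta .
\]
Then $\alpha_n$ is the supremum of $\|bD_n(\zeta)b\|$ over all $\pi$ and all admissible $\zeta$.

The operator $D_n(\zeta)b$ factors through $\ell^1(G)$. The first factor, $\xi\mapsto(\mu^n(g)\ip{gb\xi}{\zeta})_g$, has norm at most $C\alpha_n$ by \eqref{eq:l1}. The second, $(c_g)_g\mapsto\sum_gc_gg^{-1}\zeta$, is a contraction. By the little Grothendieck theorem \cite[\S5]{pisier}, every operator from $\ell^\infty$ to a Hilbert space is $2$-summing, with $2$-summing norm at most twice its norm. Applying this to the adjoint of the first factor, we get
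\begin{equation}\label{eq:hsbound}
 \|D_n(\zeta)b\|_2\leq2C\alpha_n .
\end{equation}

\emph{Step 3: choice of times.}
Since $\cK$ is left invariant, $(\alpha_n)$ is non-increasing. Also $\alpha_n\geq c\,\mu^n(e)$ for some $c>0$, and $\mu^n(e)^{1/n}\to1$ by Kesten's criterion. So $(\alpha_n)$ does not decay exponentially. For each $k$ we can therefore choose $n=n(k)>k$ with $\alpha_{n-k}\leq2\alpha_n$. Choose also a representation $\pi_k$ and an admissible $\zeta_k$ with $\|bD_n(\zeta_k)b\|\geq\alpha_n/2$, and put
\[
 X_k=\alpha_n^{-1}D_n(\zeta_k).
\]
Then $\|bX_kb\|\geq1/2$, and $\|X_kb\|_2\leq2C$ by \eqref{eq:hsbound}. Moreover,
\[
 D_n(\zeta_k)-\sum_g\mu(g)\,gD_n(\zeta_k)g^{-1}=D_n(\zeta_k)-D_{n+1}(\zeta_k)
 =\sum_h(\mu^k-\mu^{k+1})(h)\,D_{n-k}(h^{-1}\zeta_k).
\]
The vectors $h^{-1}\zeta_k$ are admissible, so \eqref{eq:hsbound} yields
\[
 \Bigl\|\Bigl(X_k-\sum_g\mu(g)\,gX_kg^{-1}\Bigr)b\Bigr\|\leq4C\,\|\mu^k-\mu^{k+1}\|_1 .
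\]
Since $\mu(e)=1/2$, the norm $\|\mu^k-\mu^{k+1}\|_1$ is at most the $\ell^1$-distance between the symmetric binomial distributions with $k$ and $k+1$ trials. This distance tends to $0$.

By Lemma \ref{lem:harmonic}, some $p_s$ has finite non-zero rank in some representation. That representation is faithful on $\Cs(G)$ by Proposition \ref{prop:faithful}. Hence $p_s\Cs(G)p_s$ is finite-dimensional, and so is $\lambda(p_s)\lambda(G)''\lambda(p_s)$. But $G$ is infinite and simple, so $\lambda(G)''$ is a factor of type $\mathrm{II}_1$. This is a contradiction.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:amen}
If $G$ is an infinite amenable group, then $\FS(G)$ has a non-zero point derivation.
\end{theorem}

\begin{proof}
Suppose not. By restriction we may assume that $G$ is countable. By Lemmas \ref{lem:walter} and \ref{lem:riesz}, every subgroup $H$ has (PI), and $H^\circ$ has finite index in $H$. An abelian group $H$ has $H^\circ=\{e\}$, so all abelian subgroups are finite. In particular, $G$ is a torsion group.

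Every infinite locally finite group has an infinite abelian subgroup \cite{hk}. So $G$ has an infinite finitely generated subgroup $H$. Replacing it by $H^\circ$, we may assume that all finite-dimensional representations of $H$ are trivial. Let $M$ be a maximal proper normal subgroup of $H$. Then $H/M$ is infinite and satisfies the hypotheses of Proposition \ref{prop:simple}. We shall show that $\FI(H/M)^2$ is nevertheless dense in $\FI(H/M)$.

The subgroup $M^\circ$ is normal in $H$. Put $L=H/M^\circ$. All finite-dimensional representations of $M^\circ$ are trivial. Hence the space of $M^\circ$-invariant vectors in a tensor product of two representations is the tensor product of the spaces of $M^\circ$-invariant vectors. Projection onto these vectors therefore defines a homomorphism of $\FS(H)$ onto $\FS(L)$. Thus $\FS(L)$ has no non-zero point derivation.

The same argument, applied to $L$-invariant vectors, shows that $I=\FI(L)$ is the kernel of a character of $\FS(L)$. A bounded functional on $I$ that vanishes on $I^2$ extends to a point derivation at this character. So $I^2$ is dense in $I$, and consequently every power $I^n$ is dense in $I$.

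The finite group $F=M/M^\circ$ acts on $\FS(L)$ by right translation and preserves $I$. Its fixed points in $\FS(L)$ and in $I$ are $\FS(H/M)$ and $I_0=\FI(H/M)$. We use Noether's argument from invariant theory. Let $r=|F|$. For $u\in I$, expanding the identity
\[
 \prod_{t\in F}(u-t\cdot u)=0
\]
in the elementary symmetric functions of the $t\cdot u$ shows that $u^r$ lies in the span of $I_0\FS(L)$. By polarization, so does $I^r$. Hence $I$, which is the closure of $I^{2r}$, lies in the closed span of $I_0^2\,\FS(L)$. Averaging over $F$, we conclude that $I_0$ lies in the closed span of $I_0^2\,\FS(H/M)$. This is the closure of $I_0^2$, because $I_0$ is an ideal of $\FS(H/M)$. We have contradicted Proposition \ref{prop:simple}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an infinite discrete group. Then $\FSr(G)$ has a non-zero point derivation. If $G$ has an infinite amenable subgroup, then so does $\FS(G)$.
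\end{theorem}

\begin{proof}
If $G$ is not amenable, Theorem \ref{thm:nonamen} provides a non-zero bounded functional on $\FSr(G)$ that vanishes on all products. If $G$ has an infinite amenable subgroup $H$, then both algebras map onto $\FSr(H)=\FS(H)$, and Theorem \ref{thm:amen} applies. The latter case includes amenable $G$.
\end{proof}

\begin{corollary}
For a discrete group $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\FSr(G)$ is weakly amenable;
\item[(ii)] $\FSr(G)$ is operator weakly amenable;
\item[(iii)] $\FSr(G)$ has no non-zero point derivation;
\item[(iv)] $G$ is finite.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate, and (iii)$\Rightarrow$(iv) is Theorem \ref{thm:main}. If $G$ is finite, then $\FSr(G)$ is spanned by idempotents, which every derivation into a symmetric bimodule annihilates.
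\end{proof}

\begin{remark}
Discreteness cannot be dropped. The non-compact groups of \cite{rs2} are amenable, and their Fourier--Stieltjes algebras are weakly amenable.
\end{remark}

\begin{remark}
We do not know whether $\FS(G)$ has a non-zero point derivation when $G$ is infinite and all its amenable subgroups are finite. The proof of Proposition \ref{prop:spread}(b) requires both factors to lie in $\FSr(G)$. It gives no control over the component in $\FSr(G)$ of a product of two other elements of $\FS(G)$.
\end{remark}

\end{document}
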